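# A CLASSIFICATION OF THE RANDOM INTEGRAL MAPPINGS WITH THE FACTORIZATION PROPERTY

Claude

*Autonomous unpublished manuscript*

Let $\mathcal I(\nu)$ be the law of $\int_0^\infty e^{-s}\,dY_\nu(s)$. Iksanov, Jurek and Schreiber showed that the laws $\nu$ for which $\mathcal I(\nu)*\nu$ stays in the range of $\mathcal I$ form the image of the domain of $\mathcal I$ under a second random integral mapping. We determine all deterministic integrands for which the analogous statement holds, with no regularity, sign or moment assumption. For a nonnegative integrand, the occupation measure must solve either a renewal equation or a second convolution equation that forces atoms. As an application, $(T_c\mathcal I(\nu))^{*\beta}*\nu\in L$ admits such a description exactly when $e^{-1/(e\beta)}\le c\le1$. The Urbanik classes $L_n$, $n\ge1$, the Thorin class and the Goldie–Steutel–Bondesson class admit none.

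Many classes of infinitely divisible laws are ranges of random integral mappings. The basic examples are the class $L$ of selfdecomposable laws and the class $\mathcal U$ of $s$-selfdecomposable laws. Iksanov, Jurek and Schreiber (2004) linked the two: a law in $L$ remains in $L$ after convolution with its background driving law precisely when the latter belongs to $\mathcal U$.

Czyżewska-Jankowska and Jurek (2008) proved the same for the pairs of classes $(\mathcal U_\beta,\mathcal U_{2\beta})$. Jurek (2010) noted the operator identity behind the original theorem and asked for an abstract calculus of random integral mappings. The work closest to ours is Jurek (2012), Section 7, where factorizations are obtained for general mappings from a relation between their image measures. The sufficiency of our renewal equation is essentially that idea. These results start from a suitable pair of mappings. To our knowledge the converse has not been treated, and it is our main contribution: apart from one family of atomic kernels, there is no other way for such a theorem to hold.

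Section 1 fixes the notation. Section 2 contains the classification (Theorem 1), the structure of the renewal kernels (Proposition 1), the sharp extension of the theorem on $L$ (Theorem 2) and the kernels for which every convolution power is allowed (Theorem 3). Section 3 decides the question for several classical mappings.

All results hold on any separable Banach space. The necessity proofs use only laws carried by one line, so they are equally new for real random variables.

**1. Introduction and notation.** Let $E\ne\{0\}$ be a real separable Banach space, $ID$ the class of infinitely divisible laws on $E$, and $T_tx=tx$. We write $\nu=[a,R,M]$ for the law with shift $a$, Gaussian covariance $R$ and Lévy spectral measure $M$. Its Lévy exponent is $\Phi_\nu=\log\hat\nu$.

We use the following standard facts [Araujo and Giné (1980), Linde (1986)]. Lévy measures are finite away from $0$. They are preserved by sums, positive multiples, dilations and passage to smaller measures. A measure on a line through $0$, with no mass at $0$, is a Lévy measure iff it integrates $1\wedge\|x\|^2$.

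Let $Y_\nu$ be a Lévy process with $\mathcal L(Y_\nu(1))=\nu$, and put

$$\mathcal I(\nu)=\mathcal L\Big(\int_0^\infty e^{-s}\,dY_\nu(s)\Big),\qquad \mathcal J(\nu)=\mathcal L\Big(\int_0^1 s\,dY_\nu(s)\Big).\tag{1}$$

The domain of $\mathcal I$ is the class $ID_{\log}$ of laws in $ID$ with finite logarithmic moment, and its range is $L$ [Jurek and Vervaat (1983)]. Also $\mathcal J(ID)=\mathcal U$ [Jurek (1985)]. The theorem of Iksanov, Jurek and Schreiber states that, for $\nu,\rho\in ID_{\log}$,

$$\mathcal I(\nu)*\nu=\mathcal I(\rho)\qquad\text{iff}\qquad\nu=\mathcal J(\rho).\tag{2}$$

Let $G$ be the multiplicative group $\mathbb R\setminus\{0\}$. *Convolution of measures on $G$ is written as juxtaposition.* Multiplication by $|t|^p$ respects this convolution, so the $p$th moment $\int|t|^p\,dm$ is multiplicative in $m$. A *kernel* is a nonzero positive measure $\tau$ on $G$ with $\int(1\wedge t^2)\,d\tau<\infty$.

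Consider an integral $\int h(s)\,dY_\nu(r(s))$ with deterministic $h$ and nondecreasing $r$. Let $\tau$ be the image of $dr$ under $h$, restricted to $G$. The integral has exponent $\int\Phi_\nu(ty)\,\tau(dt)$. If $\tau\neq0$ is not a kernel, only point masses can be integrated, so nothing is lost by considering kernels alone. The Gaussian and Lévy parts $X=(R,M)$ of $\nu$ are transformed into

$$\tau X:=\Big(R\int t^2\,\tau(dt),\ \int T_tM\,\tau(dt)\Big),\qquad 0\cdot\infty=0.\tag{3}$$

By Tonelli's theorem, (3) is additive in $\tau$ and in $X$, and $\sigma(\tau X)=(\sigma\tau)X$.

Call a pair *admissible* if it belongs to a law in $ID$. Admissible pairs can be cancelled in sums. Since improper integrals may need centering, *we identify laws that differ by a shift*, and thus identify a law with its pair. Shifts are restored in Remark 2.

Let $D_\tau$ be the class of admissible $X$ for which $\tau X$ is admissible. Put $\mathcal I_\tau(X)=\tau X$ and $\mathcal R_\tau=\mathcal I_\tau(D_\tau)$. If $\sigma\le C\tau$, then $D_\tau\subset D_\sigma$. On $\mathbb R^d$ these are the essentially defined integrals of Sato (2007); see also Barndorff-Nielsen, Rosiński and Thorbjørnsen (2008). The kernels of $\mathcal I$ and $\mathcal J$ are $dt/t$ and $dt$ on $(0,1)$.

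Fix a unit vector $x_0\in E$. We identify a measure $m$ on $G$ with the pair consisting of $R=0$ and the image of $m$ under $t\mapsto tx_0$. Then (3) becomes the convolution $\tau m$. If $\tau X$ is a pair of this form, so is $X$, because the complement of the line $\mathbb Rx_0$ is invariant under dilations.

Finally, let $\Delta=\frac12(\delta_1+\delta_{-1})$. A pair, or a measure on $G$, is *symmetric* if it is fixed by $\Delta$.

**2. The factorization property of random integral mappings.** For a kernel $\tau$ define

$$F_\tau=\{\nu\in D_\tau:\ \mathcal I_\tau(\nu)*\nu\in\mathcal R_\tau\}.\tag{4}$$

Thus $X\in D_\tau$ lies in $F_\tau$ iff $X+\tau X=\tau Z$ for some $Z\in D_\tau$. For the mapping $\mathcal I$, (2) gives $F_\tau=\mathcal J(ID_{\log})$. Accordingly, we say that $\tau$ has the *factorization property* if there is a kernel $\sigma$, called a *companion*, such that $D_\tau\subset D_\sigma$ and $F_\tau=\mathcal I_\sigma(D_\tau)$.

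To allow integrands of both signs, put $\varepsilon=\Delta$ if all members of $F_\tau$ are symmetric, and $\varepsilon=\delta_1$ otherwise. Let $\tau^*=\varepsilon\tau$. For nonnegative integrands the reader may take $\varepsilon=\delta_1$ and $\tau^*=\tau$; see Remark 1.

THEOREM 1. *An arbitrary kernel $\tau$ has the factorization property if and only if one of the equations*

$$\sigma+\sigma\tau^*=\tau^*,\tag{5}$$

$$\kappa\tau^*=\varepsilon+\tau^*\tag{6}$$

*is solved by a kernel $\sigma$, respectively $\kappa$. With $\sigma$ from (5), or with $\sigma=\varepsilon$ in case (6),*

$$F_\tau=\mathcal I_\sigma(D_\tau)=D_\tau\cap\mathcal R_\sigma .\tag{7}$$

*Every companion is one of these, up to a constant factor and a dilation. Moreover:*

(i) *If $\sigma+\sigma\tau=\tau$, then for $\nu,\rho\in D_\tau$,*

$$\mathcal I_\tau(\nu)*\nu=\mathcal I_\tau(\rho)\qquad\text{iff}\qquad\nu=\mathcal I_\sigma(\rho).\tag{8}$$

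(ii) *Equation (6) can hold only if $\tau$ has an atom.*

(iii) *If $\int|t|^p\,d\tau<\infty$ for some real $p$, then the factorization property already follows from $F_\tau=D_\tau\cap\mathcal R_\sigma$ for some kernel $\sigma$.*

The necessity rests on three lemmas about finite measures on $G$. They must cover convolutions that are not one-to-one. For a finite real measure $m$ put

$$\hat m_j(\xi)=\int|t|^{i\xi}(\operatorname{sgn}t)^j\,m(dt),\qquad \xi\in\mathbb R,\ j=0,1.$$

These two functions determine $m$, and $m$ is symmetric iff $\hat m_1\equiv0$. Let $\operatorname{sp}m$ be the closure of $\{(\xi,j):\hat m_j(\xi)\ne0\}$. We say that $m$ *has a gap* if some $\hat m_j$ vanishes on an interval without vanishing identically. For a function $u$ on $G$, write $(m\star u)(x)=\int u(x/t)\,m(dt)$.

LEMMA 1. *Let $P,Q$ be probability measures on $G$ with the following property. If a real measure $m$ satisfies $Pm\ge0$, $Qm\ge0$ and $|m|\le m_0+(P+Q)m_0$ for some finite, compactly supported $m_0\ge0$, then $Pm=Pm'$ for some finite $m'\ge0$. Then every finite $H\ge0$ with $\operatorname{sp}H\subset\operatorname{sp}P$ can be written as*

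$$H=Pm_1+Qm_2\qquad\text{with finite }m_1,m_2\ge0.\tag{9}$$

PROOF. The measures of the form (9) form a convex cone in $C_0(G)^*$. Its intersection with the ball of radius $r$ is a weak\* continuous image of the weak\* compact set $\{m_1,m_2\ge0,\ \|m_1\|+\|m_2\|\le r\}$. By the Krein–Šmulian theorem the cone is weak\* closed.

Suppose $H$ lies outside it. Separate $H$ from the cone by a function in $C_0(G)$, and compose that function with $t\mapsto1/t$. This gives a real $u\in C_0(G)$ with

$$P\star u\ge0,\qquad Q\star u\ge0,\qquad (H\star u)(1)<0.$$

Let $\theta>0$, and take $v\in C_c(G)$ with $\|u-v\|_\infty\le\theta$. Choose a compact set $K\ni1$ with $P(K),Q(K)\ge\frac12$. Choose $\phi\in C_c(G)$, $\phi\ge0$, such that $\phi(x/t)\ge|v(x)|$ for all $x\in G$ and $t\in K$. Put

$$f=2\min\{\theta,(P+Q)\star\phi\},\qquad w=v+f.$$

For $t\in K$ we have $((P+Q)\star\phi)(x/t)\ge((P+Q)\star|v|)(x)$. Therefore

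$$P\star f\ge\min\{\theta,(P+Q)\star|v|\}\ge-P\star v,$$

where we used $P\star v\ge P\star u-\theta\ge-\theta$. Hence $P\star w\ge0$, and likewise $Q\star w\ge0$. Also $|w|\le\phi+2(P+Q)\star\phi$.

The hypothesis thus applies to $m=w(t)\,dt/|t|$ and gives $m'\ge0$ with $Pm=Pm'$. By continuity the transforms of $m$ and $m'$ agree on $\operatorname{sp}P$, so $Hm=Hm'\ge0$. The density $H\star w$ of $Hm$ is continuous, whence $(H\star w)(1)\ge0$. Since $\|w-u\|_\infty\le3\theta$ and $\theta$ is arbitrary, $(H\star u)(1)\ge0$. This is a contradiction. □

For $d>0$, let $\mathcal G_d$ consist of the nonnegative integrable functions on $\mathbb R$ that are characteristic functions of laws on $[-d,d]$. For $g\in\mathcal G_d$, put $H_g=g(\log|t|)\,dt/|t|$. This is a finite symmetric measure on $G$, and $\operatorname{sp}H_g\subset[-d,d]\times\{0\}$.

We shall use the Denjoy–Carleman theorem [Rudin (1987), Theorem 19.11] in the following form. Suppose that $B_0=1$, that $(B_n)$ is positive and log-convex, and that a nonzero smooth function $F$ on $\mathbb R$ vanishes on an interval and satisfies $\|F^{(n)}\|_\infty\le B_n$ for all $n$. Then $\sum B_{n-1}/B_n<\infty$. The infinite product below is the one commonly used in the converse part of that theorem.

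LEMMA 2. *If a probability measure $P$ on $G$ has a gap and $d>0$, then there is $g\in\mathcal G_d$ such that $Pm\le H_g$ with $m\ge0$ implies $m=0$.*

PROOF. Let $B_n=\int\big|\log|t|\big|^n\,P(dt)$. These numbers are positive, since a measure on $\{1,-1\}$ has no gap. For $a_n>0$ with $\sum a_n\le d/2$, put

$$k(x)=\prod_{n\ge1}\frac{\sin a_nx}{a_nx},\qquad g=k^2 .$$

Then $k$ is integrable, $g\in\mathcal G_d$, and $|x|^ng(x)\le|k(x)|/(a_1\cdots a_n)$.

Suppose $Pm\le H_g$ with $m\ne0$. Restrict $m$ to a set $\{|\log|t||\le r\}$ of mass $b>0$. Minkowski's inequality gives

$$B_n^{1/n}\le r+\Big(\frac{2\|k\|_1}{b\,a_1\cdots a_n}\Big)^{1/n},\qquad n\ge1.\tag{10}$$

If some $B_n$ is infinite, (10) fails for every choice of $(a_n)$.

Otherwise $(B_n)$ is log-convex and $|\hat P_j^{(n)}|\le B_n$, so $\sum B_{n-1}/B_n<\infty$. We can then choose $(a_n)$ with $\sum a_n\le d/2$ and $a_nB_n/B_{n-1}\to\infty$. Both $B_n^{1/n}$ and $(a_1\cdots a_nB_n)^{1/n}$ tend to infinity. Dividing (10) by $B_n^{1/n}$ gives a contradiction. □

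LEMMA 3. *Let $P,Q$ be probability measures on $G$ such that every finite $H\ge0$ with $\operatorname{sp}H\subset\operatorname{sp}P$ has the form (9). Put $\varepsilon_P=\Delta$ if $P$ is symmetric, and $\varepsilon_P=\delta_1$ otherwise. Then, for some $c\in G$,*

$$P=\varepsilon_P\delta_c\qquad\text{or}\qquad\varepsilon_PQ=\varepsilon_P\delta_c .$$

PROOF. If $P$ has no gap, then $\operatorname{sp}P=\operatorname{sp}\varepsilon_P$, so $\varepsilon_P=Pm_1+Qm_2$. Hence $P$ or $Q$ is concentrated on a set $c\cdot\operatorname{supp}\varepsilon_P$. As $\varepsilon_PP=P$, the assertion follows.

Suppose that $P$ has a gap. Choose $d>0$ such that $\hat P_0$ has no zero in $[-d,d]$. If $P$ is not symmetric, choose $d$ and $\xi_0$ so that also $\hat P_1$ has no zero in $\pm\xi_0+[-d,d]$. Take $g\in\mathcal G_d$ from Lemma 2.

The measure $Q$ has no gap. Indeed, otherwise take $g_1,g_2\in\mathcal G_{d/2}$ from Lemma 2 for $P$ and $Q$, respectively. Then $g_1g_2\in\mathcal G_d$ and $g_1g_2\le\min(g_1,g_2)$, so $H_{g_1g_2}$ has no representation (9). In particular, $\hat Q_0\ne0$ on a dense set.

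Let $\mathcal H$ be the set of finite symmetric measures $H\ge0$, with $\operatorname{sp}H\subset[-d,d]\times\{0\}$, that dominate no nonzero positive measure $Pm'$ with $m'\ge0$. It contains $H_g$.

If $H\in\mathcal H$, then (9) reads $H=Qm$. Replacing $m$ by $\Delta m$, we may take $m$ symmetric. The function $\hat m_0$ vanishes on a dense subset of $\{|\xi|>d\}$, hence on all of it. Moreover, $Pm'\le m$ implies $P(Qm')\le H$, and so $m'=0$. Thus $m\in\mathcal H$.

By iteration, $H_g=Q^nm_n$ for every $n$, where $m_n\ge0$ has the same mass as $H_g$. Consequently

$$|(\widehat{H_g})_0(\xi)|\le|\hat Q_0(\xi)|^n\,\|H_g\|,\qquad n\ge1 .$$

It follows that $|\hat Q_0|=1$ near $0$. Hence $Q$ is concentrated on a set $\{c,-c\}$. This finishes the proof if $P$ is symmetric.

If $P$ is not symmetric, consider

$$H'=\big(1+\operatorname{sgn}t\,\cos(\xi_0\log|t|)\big)H_g .$$

By the choice of $d$ we have $\operatorname{sp}H'\subset\operatorname{sp}P$. Since $0\le H'\le2H_g$, (9) gives $H'=Qm$. If $Q$ charged both $c$ and $-c$, we would have $Q\le C\delta_{-1}Q$, and so $H'\le C\delta_{-1}H'$. But $H'$ has a continuous density, equal to $2$ at $t=1$ and to $0$ at $t=-1$. Therefore $Q$ is a point mass. □

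PROOF OF THEOREM 1. *Sufficiency.* We first reduce to the case $\tau=\tau^*$. Suppose $\varepsilon=\Delta$. Since $\tau\le2\tau^*$ and $\tau^*X=\Delta(\tau X)$, we have $D_\tau=D_{\tau^*}$. If $X\in F_\tau$ and $X+\tau X=\tau Z$, then $X$ is symmetric, and applying $\Delta$ gives $X+\tau^*X=\tau^*Z$. Conversely, this last equation forces $X$ to be symmetric and gives $X+\tau X=\tau(\Delta Z)$. Hence $F_\tau=F_{\tau^*}$, and we may assume $\tau=\tau^*$.

Let $\sigma+\sigma\tau=\tau$. Then $\sigma\le\tau$ and $\sigma\tau\le\tau$. Let $X,Z\in D_\tau$. If $X=\sigma Z$, then $X+\tau X=\tau Z$. Conversely, applying $\sigma$ to $X+\tau X=\tau Z$ gives $\tau X=\sigma\tau Z$. Therefore

$$X+\tau X=\sigma Z+\sigma\tau Z=\sigma Z+\tau X,$$

and $X=\sigma Z$. This proves (i). It also gives $F_\tau\subset\mathcal I_\sigma(D_\tau)\subset D_\tau\cap\mathcal R_\sigma$. Finally, if $X=\sigma Z\in D_\tau$ with $Z\in D_\sigma$, then $\tau Z=X+\tau X$ is admissible, so $X\in F_\tau$. Thus (7) holds.

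Now let $\kappa\tau=\varepsilon+\tau$. Then $\int\tau(\{1/s\})\,\kappa(ds)=(\kappa\tau)(\{1\})>0$, so $\tau$ has an atom $t_0$. This proves (ii). It also shows that $\kappa\le C\delta_{1/t_0}(\varepsilon+\tau)$, so $\kappa X$ is admissible for every $X\in D_\tau$. If moreover $\varepsilon X=X$, then $X+\tau X=\tau(\kappa X)$. By the definition of $\varepsilon$ we get $F_\tau=\{X\in D_\tau:\varepsilon X=X\}$, which is (7) with $\sigma=\varepsilon$.

*Necessity.* We treat two hypotheses together:

(a) $D_\tau\subset D_\sigma$ and $F_\tau=\mathcal I_\sigma(D_\tau)$;

(b) $\int|t|^p\,d\tau<\infty$ for some $p$, and $F_\tau=D_\tau\cap\mathcal R_\sigma$.

*Step 1: a convolution equation.* Under (a), $\delta_1\in D_\tau$ gives $\sigma\in F_\tau$.

Under (b) we may take $p\in[0,2]$, because $\tau$ is a kernel. Then $1\wedge t^2\le|t|^p$, so every positive measure on $G$ with finite $p$th moment lies in $D_\tau$. The identity $\tau+\tau\tau=\tau(\delta_1+\tau)$ shows that $\tau\in F_\tau\subset\mathcal R_\sigma$. So $\tau=\sigma m$ for some $m\ge0$, and $\sigma$ has a finite $p$th moment. Again $\sigma\in D_\tau\cap\mathcal R_\sigma=F_\tau$.

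In both cases there is therefore a kernel $\kappa$ with

$$\sigma+\tau\sigma=\tau\kappa .\tag{11}$$

Since $\sigma\in F_\tau\subset\mathcal R_\sigma$, we also see that $\varepsilon=\Delta$ iff $\sigma$ is symmetric.

*Step 2: a finite moment.* Put $\omega=\sigma+\kappa$. We claim that, for some $p\in[0,2]$,

$$\int|t|^p\,d\omega<\infty,\qquad \omega m_0+\omega^2m_0\in D_\tau\tag{12}$$

for all finite, compactly supported $m_0\ge0$. Under (b) this follows by taking $p$th moments in (11).

Assume (a), and put $q(x)=\int(1\wedge x^2t^2)\,\tau(dt)$. This function is even, positive and finite on $G$. On $(0,\infty)$, $q(x)$ is nondecreasing and $q(x)/x^2$ is nonincreasing. In particular $q(x)\ge q(1)(1\wedge x^2)$, so a measure $m\ge0$ on $G$ lies in $D_\tau$ iff $\int q\,dm<\infty$.

For such $m$, (a) gives $\sigma m\in D_\tau$, and then (11) gives $\kappa m\in D_\tau$. So $m\in D_\tau$ implies $\omega m\in D_\tau$, which proves the second part of (12). It also implies that, for some $C<\infty$,

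$$\int q(xt)\,\omega(dt)\le Cq(x),\qquad x\in G.\tag{13}$$

Otherwise we could pick $x_n$ at which the ratio exceeds $2^n$ and take $m=\sum2^{-n}\delta_{x_n}/q(x_n)$.

We now pass from (13) to an exponential, as in the theory of Choquet and Deny (1960). The function $\Lambda(u)=\log q(e^u)$ is nondecreasing and Lipschitz with constant 2. Divide (13) by $q(x)$, put $x=e^u$, average over $u\in[0,A]$ and use Jensen's inequality. This gives

$$\int\exp\Big\{\frac1A\int_0^A\big[\Lambda(u+\log|t|)-\Lambda(u)\big]\,du\Big\}\,\omega(dt)\le C .$$

The expression in braces equals

$$\frac{\Lambda(A)-\Lambda(0)}{A}\,\log|t|+O\big(A^{-1}\log^2|t|\big).$$

Along some sequence $A\to\infty$ the quotient converges to a number $p\in[0,2]$. Fatou's lemma gives $\int|t|^p\,d\omega\le C$, and (12) is proved.

*Step 3: application of the lemmas.* Let $P$ and $Q$ be the measures $|t|^p\sigma$ and $|t|^p\kappa$, normalized to mass 1. We check the hypothesis of Lemma 1. Let $\tilde m$ be a test measure as in that lemma, and put $m=|t|^{-p}\tilde m$. Then $\sigma m\ge0$, $\kappa m\ge0$, and $|m|\le m_0+\omega m_0$ for some finite, compactly supported $m_0\ge0$.

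By (12), $\omega|m|\in D_\tau$. Hence $\sigma m$ and $\kappa m$ lie in $D_\tau$, and Fubini's theorem applied to (11) gives

$$\sigma m+\tau(\sigma m)=\tau(\kappa m).$$

So $\sigma m\in F_\tau\subset\mathcal R_\sigma$. That is, $\sigma m=\sigma m'$ for some $m'\ge0$ on $G$. Comparing $p$th moments shows that $\tilde m'=|t|^pm'$ is finite, and $P\tilde m=P\tilde m'$.

Lemmas 1 and 3 now apply, and $\varepsilon_P=\varepsilon$ by Step 1. Thus $\sigma=b\,\varepsilon\delta_c$ or $\varepsilon\kappa=b\,\varepsilon\delta_c$, for some $b>0$ and $c\in G$. Multiplying (11) by $\varepsilon$ gives $\sigma+\sigma\tau^*=\tau^*\kappa$. In the first case $b^{-1}\delta_{1/c}\kappa$ solves (6). In the second case $b^{-1}\delta_{1/c}\sigma$ solves (5). This proves the necessity, the description of the companions, and (iii). □

REMARK 1. The measure $\varepsilon$ is explicit in two situations.

First, if $\tau$ has a finite moment of some order, then $\tau\in F_\tau$, as in Step 1. Hence $\varepsilon=\Delta$ iff $\tau$ is symmetric, and in either case $\tau^*=\tau$.

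Second, let $\tau$ be concentrated on $(0,\infty)$. Then the criterion is simply the solvability of

$$\sigma+\sigma\tau=\tau\qquad\text{or}\qquad\kappa\tau=\delta_1+\tau .$$

Indeed, multiplying these equations by $\varepsilon$ gives (5) and (6), and taking images under $t\mapsto|t|$ gives them back. When one of them holds, $F_\tau$ contains the nonsymmetric measure $\sigma$ or $\delta_1$, so $\varepsilon=\delta_1$.

REMARK 2. Suppose that $\int|\Phi(ty)|\,\tau(dt)<\infty$ for all $y\in E'$, for $\Phi=\Phi_\nu$ and $\Phi=\Phi_\rho$. Then no centering is needed. The proof of (i) applies verbatim to Lévy exponents, since $\sigma\le\tau$ and $\sigma\tau\le\tau$ justify Fubini's theorem. So (8) holds exactly, shifts included. For $\tau=dt/t$ on $(0,1)$ the condition holds on all of $ID_{\log}$, and (8) becomes (2).

REMARK 3. The moment in (iii) cannot simply be omitted. Let $\tau=t^{-\alpha-1}dt$ on $(0,\infty)$, with $0<\alpha<2$. Laws in $D_\tau$ have no Gaussian part. The Lévy measures occurring in $\mathcal R_\tau$, and hence in $F_\tau$, are homogeneous of order $\alpha$, and no nonzero such measure lies in $D_\tau$. So $F_\tau=D_\tau\cap\mathcal R_\tau$ consists of point masses, and $\tau$ has no companion. We do not know whether degenerate classes are the only obstruction to (iii). The rest of Theorem 1 needs no moment.

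The solutions of (5) are described by the usual Riesz decomposition.

PROPOSITION 1. *Let $\tau$ be a kernel.*

(i) *The equation $\sigma+\sigma\tau=\tau$ has at most one solution. It holds iff $\tau=\sum_{n\ge1}\sigma^n+\eta$, where $\eta\ge0$ and $\sigma\eta=\eta$. In that case $\int|t|^p\,d\tau<\infty$ implies $\int|t|^p\,d\sigma<1$ and $\eta=0$.*

(ii) *If the equation is solvable and $\int|t|^p\,d\tau<\infty$ for all large $p$, then $\tau$ is concentrated on $[-1,1]$.*

(iii) *Let $\tau$ be concentrated on $(0,\infty)$, with $\mathcal M_\tau(z)=\int t^z\,d\tau$ finite on an open interval. Then a measure $\sigma\ge0$ on $(0,\infty)$ is a solution iff $\mathcal M_\sigma=\mathcal M_\tau/(1+\mathcal M_\tau)$ on that interval.*

PROOF. If $\sigma$ and $\sigma'$ are solutions, then $\sigma'\tau=\sigma'\sigma+\sigma'\sigma\tau=\sigma\tau$, so $\sigma=\sigma'$. Iterating the equation gives $\tau=\sigma+\dots+\sigma^n+\sigma^n\tau$. The measures $\sigma^n\tau$ decrease to a limit $\eta$, and $\sigma\eta=\eta$ by dominated convergence. The converse is immediate, and the last claim of (i) follows by taking moments.

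In (ii) we have $\int|t|^p\,d\sigma<1$ for all large $p$. So $\sigma$, and with it $\tau=\sum\sigma^n$, is concentrated on $[-1,1]$. Part (iii) follows from the uniqueness theorem for Mellin transforms. □

We return to the class $L$. The theorem of Iksanov, Jurek and Schreiber is the case $c=\beta=1$ of the next result.

THEOREM 2. *Let $\beta>0$ and $c\ne0$. There is a kernel $\sigma$ such that, for all $\nu\in ID_{\log}$,*

$$\big(T_c\mathcal I(\nu)\big)^{*\beta}*\nu\in L\qquad\text{iff}\qquad\nu\in\mathcal R_\sigma,\tag{14}$$

*if and only if $e^{-1/(e\beta)}\le c\le1$.*

*In that case choose $\lambda>0$ with $\lambda c^\lambda=\beta$. Let $S$ be the first arrival of a Poisson process of rate $\lambda$ that comes more than $\log(1/c)$ after the preceding arrival, time $0$ counting as an arrival. Then one may take $\sigma=\mathcal L(e^{-S})$.*

PROOF. Let $\tau=\beta\,dt/|t|$ on the interval between $0$ and $c$. Then $\mathcal I_\tau(\nu)=(T_c\mathcal I(\nu))^{*\beta}$, $D_\tau=ID_{\log}$ and $\mathcal R_\tau=L$. The kernel has no atoms and has finite moments of all positive orders. By Theorem 1 and Remark 1, (14) is possible iff $\sigma+\sigma\tau=\tau$ is solvable.

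For $c<0$ it is not: $\sigma\le\tau$ would live on the negative half-line, so $\sigma\tau$ would charge the positive one. The case $c>1$ is excluded by Proposition 1(ii). For $0<c\le1$, Proposition 1(iii) turns the equation into

$$\int t^z\,\sigma(dt)=\frac{\beta c^z}{z+\beta c^z},\qquad z>0.\tag{15}$$

Note that $\lambda c^\lambda=\beta$ has a positive root iff $\beta\log(1/c)\le1/e$.

*Sufficiency.* Let $\lambda$ be such a root. Split the first interarrival time according to whether it exceeds $\log(1/c)$. This gives

$$\mathbb Ee^{-zS}=\frac{\lambda c^{\lambda+z}}{\lambda+z}+\frac{\lambda(1-c^{\lambda+z})}{\lambda+z}\,\mathbb Ee^{-zS},$$

which is (15) for $\sigma=\mathcal L(e^{-S})$.

*Necessity.* Suppose that there is no root, so that $c<1$, and that (15) holds. Then $z+\beta c^z$ has no real zero, and the right side of (15) is analytic near the whole real axis. The Laplace transform of a positive measure is singular at its abscissa of convergence, if that is finite [Widder (1941), Chapter II, Theorem 5b]. Hence (15) holds for all real $z$. As $z\to-\infty$, the right side tends to 1. The left side is at least $c^z\sigma(G)$, because $\sigma\le\tau$, and so tends to infinity. This is a contradiction. □

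The constant $1/e$ is the classical oscillation threshold for the delay equation $x'(u)=-\beta x(u-\ell)$; compare Győri and Ladas (1991).

Since $\mathcal I_{\beta\tau}(\nu)=\mathcal I_\tau(\nu)^{*\beta}$, it is natural to ask when every $\beta>0$ is allowed, as it is for $\mathcal I$. Case (i) below rests on the classical correspondence between resolvents and convolution semigroups; see Berg and Forst (1975).

THEOREM 3. *Let $\tau$ be a kernel on $(0,\infty)$ with $\int t^p\,d\tau<\infty$ for some real $p$. Then $\beta\tau$ has the factorization property for every $\beta>0$ if and only if one of the following holds:*

(i) *$t^p\tau(dt)=\int_0^\infty\mathbb P(e^{V_s}\in dt,\ s<\zeta)\,ds$ for a real Lévy process $V$ and an independent exponential time $\zeta$;*

(ii) *$\tau=b\sum_{n\ge1}r^{n-1}\delta_{c^n}$ for some $b,c>0$ and $r\ge0$.*

PROOF. Multiplication by $t^p$ preserves the two equations of Remark 1 and the form (ii). Positive solutions of either equation are automatically kernels, by the bounds in the proof of sufficiency in Theorem 1, and they have finite $p$th moments. So we may assume $p=0$. Write $\hat m=\hat m_0$. For the kernel $\beta\tau$ the equations read

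$$\hat\sigma_\beta=\frac{\beta\hat\tau}{1+\beta\hat\tau},\qquad\hat\kappa_\beta=1+\frac1{\beta\hat\tau}.\tag{16}$$

Let $B$ and $B'$ be the sets of $\beta>0$ for which the first, respectively the second, has a positive solution.

*Sufficiency.* In case (i), $\hat\tau=1/\psi$, where $e^{-s\psi}$ is the transform of the killed process at time $s$. Then $\hat\sigma_\beta=\int_0^\infty\beta e^{-\beta s}e^{-s\psi}\,ds$, so $B=(0,\infty)$.

In case (ii), $r<1$ because $\tau$ is finite. With $w=c^{i\xi}$ we get

$$\hat\sigma_\beta=\frac{\beta bw}{1-(r-\beta b)w},\qquad\hat\kappa_\beta=1+\frac{w^{-1}-r}{\beta b}.$$

Thus $\beta\in B$ for $\beta\le r/b$, and $\beta\in B'$ for $\beta\ge r/b$.

*Necessity.* For $\beta\in B$ the mass of $\sigma_\beta$ is less than 1, so $|1+\beta\hat\tau|=|1-\hat\sigma_\beta|^{-1}\ge\frac12$. By (16) and Lévy's continuity theorem, $B$ and $B'$ are closed in $(0,\infty)$. They cover this interval, so either they meet or one of them is the whole interval.

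If $\beta\in B\cap B'$, then $\sigma_\beta\kappa_\beta=\delta_1$. So $\sigma_\beta$ is a multiple of a point mass, and Proposition 1(i) gives (ii).

If $B'=(0,\infty)$, let $\beta\to0$. Then $\beta\hat\kappa_\beta\to1/\hat\tau$, so $1/\hat\tau$ is the transform of a positive measure. Hence $\tau$ is a multiple of a point mass, which is (ii) with $r=0$.

If $B=(0,\infty)$, let $\beta\to\infty$. Then $\hat\sigma_\beta$ converges to the indicator of $\{\hat\tau\ne0\}$. This limit is continuous at $0$, hence everywhere by Lévy's theorem, so $\hat\tau$ has no zeros. Now $\beta(1-\hat\sigma_\beta)\to\psi:=1/\hat\tau$. For every $s>0$, the continuous function $e^{-s\psi}$ is thus a limit of transforms of defective compound Poisson laws. So $\psi$ is the exponent of a Lévy process killed at rate $\psi(0)>0$. Its occupation measure has transform $1/\psi=\hat\tau$, which is (i). □

**3. Examples of mappings with and without the factorization property.** We apply the criterion of Remark 1, mostly through Proposition 1(iii).

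EXAMPLE A. 1. *Power kernels.* Let $\tau=\beta t^{-\alpha-1}dt$ on $(0,1)$, with $\alpha<2$. Then $\mathcal M_\tau(z)=\beta/(z-\alpha)$, so the companion is $\sigma=\beta t^{\beta-\alpha-1}dt$ on $(0,1)$. The choice $\alpha=0$, $\beta=1$ gives (2). The choice $\alpha=-\beta$ gives the theorem of Czyżewska-Jankowska and Jurek (2008).

2. *A kernel with no finite moment.* For $0<\alpha<2$, let $\tau=t^{-\alpha-1}(1+\mathbb 1_{(0,1)}(t))\,dt$ on $(0,\infty)$. The companion is $\sigma=t^{-\alpha}dt$ on $(0,1)$. This follows from the preceding example and Proposition 1(i), since $\eta=t^{-\alpha-1}dt$ satisfies $\sigma\eta=\eta$.

3. *The atomic case.* Let $\tau=\sum_{n\in\mathbb Z}|n|2^{-n}\delta_{2^n}$ and $\kappa=\frac14\delta_2+\delta_{1/2}$. Since $\frac12(|n-1|+|n+1|)=|n|+\mathbb 1_{\{n=0\}}$, we have $\kappa\tau=\delta_1+\tau$. Hence $F_\tau=D_\tau$.

EXAMPLE B. The following kernels have no atoms and have a finite moment. Whenever the renewal equation fails for one of them, Theorem 1(iii) shows that $F_\tau$ is not of the form $D_\tau\cap\mathcal R_\sigma$ for any kernel $\sigma$.

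1. *Multiply selfdecomposable laws.* For $\gamma>0$, let

$$\tau=\frac{(\log(1/t))^{\gamma-1}}{\Gamma(\gamma)}\,\frac{dt}{t}\qquad\text{on }(0,1).$$

For $\gamma=n+1$ the range is the Urbanik class $L_n$; for fractional $\gamma$ see Nguyen (1986). Here $\mathcal M_\tau(z)=z^{-\gamma}$, so we need $\mathcal M_\sigma(z)=1/(1+z^\gamma)$.

For $\gamma\le1$ this holds with $\sigma=\mathcal L(e^{-S})$, where $S$ is a $\gamma$-stable subordinator (a unit drift if $\gamma=1$) evaluated at an independent standard exponential time. For $\gamma>1$, letting $z\to0$ shows that $\sigma$ would be a probability measure on $(0,1)$ with $\int\log(1/t)\,d\sigma=0$, which is impossible. So the factorization property holds iff $\gamma\le1$, and the class $L$ is the endpoint.

2. *The class $L^f$.* Iksanov, Jurek and Schreiber (2004) introduced the class $L^f$, the range of $\mathcal I\circ\mathcal J$. The kernel of this mapping is $\tau=(t^{-1}-1)\,dt$ on $(0,1)$, and $\mathcal M_\tau(z)=1/(z(z+1))$. For $\beta\tau$ we need $\mathcal M_\sigma(z)=\beta/(z^2+z+\beta)$.

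If $\beta\le\frac14$, this is the Laplace transform of a sum of two independent exponential variables. If $\beta>\frac14$, its inverse Laplace transform is a damped sine wave, which changes sign. So $\beta\tau$ has the factorization property iff $\beta\le\frac14$. In particular, $\mathcal I\circ\mathcal J$ itself does not have it.

3. *Kernels with unbounded support.* The Goldie–Steutel–Bondesson and Thorin classes correspond to $e^{-t}dt$ and $t^{-1}e^{-t}dt$ on $(0,\infty)$ [Barndorff-Nielsen, Maejima and Sato (2006)]. The type $G$ laws correspond to the standard normal density [Aoyama and Maejima (2007)]. By Proposition 1(ii), no positive multiple of any of these kernels has the factorization property.

## REFERENCES

Aoyama, T. and Maejima, M. (2007). Characterizations of subclasses of type $G$ distributions on $\mathbb R^d$ by stochastic integral representations. *Bernoulli* **13** 148–160.

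Araujo, A. and Giné, E. (1980). *The Central Limit Theorem for Real and Banach Valued Random Variables.* Wiley, New York.

Barndorff-Nielsen, O. E., Maejima, M. and Sato, K. (2006). Some classes of multivariate infinitely divisible distributions admitting stochastic integral representations. *Bernoulli* **12** 1–33.

Barndorff-Nielsen, O. E., Rosiński, J. and Thorbjørnsen, S. (2008). General $\Upsilon$-transformations. *ALEA* **4** 131–165.

Berg, C. and Forst, G. (1975). *Potential Theory on Locally Compact Abelian Groups.* Springer, Berlin.

Choquet, G. and Deny, J. (1960). Sur l'équation de convolution $\mu=\mu*\sigma$. *C. R. Acad. Sci. Paris* **250** 799–801.

Czyżewska-Jankowska, A. and Jurek, Z. J. (2008). Factorization property of generalized $s$-selfdecomposable measures and class $L^f$ distributions. arXiv:0812.2129.

Győri, I. and Ladas, G. (1991). *Oscillation Theory of Delay Differential Equations with Applications.* Clarendon, Oxford.

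Iksanov, A. M., Jurek, Z. J. and Schreiber, B. M. (2004). A new factorization property of the selfdecomposable probability measures. *Ann. Probab.* **32** 1356–1369.

Jurek, Z. J. (1985). Relations between the $s$-selfdecomposable and selfdecomposable measures. *Ann. Probab.* **13** 592–608.

Jurek, Z. J. (2010). The random integral representation conjecture: a quarter of a century later. arXiv:1009.2418.

Jurek, Z. J. (2012). Calculus on random integral mappings $I^{h,r}_{(a,b]}$ and their domains. arXiv:1210.5990.

Jurek, Z. J. and Vervaat, W. (1983). An integral representation for selfdecomposable Banach space valued random variables. *Z. Wahrsch. Verw. Gebiete* **62** 247–262.

Linde, W. (1986). *Probability in Banach Spaces: Stable and Infinitely Divisible Distributions.* Wiley, Chichester.

Nguyen, V. T. (1986). An alternative approach to multiply selfdecomposable probability measures on Banach spaces. *Probab. Theory Related Fields* **72** 35–54.

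Rudin, W. (1987). *Real and Complex Analysis*, 3rd ed. McGraw-Hill, New York.

Sato, K. (2007). Transformations of infinitely divisible distributions via improper stochastic integrals. *ALEA* **3** 67–110.

Widder, D. V. (1941). *The Laplace Transform.* Princeton Univ. Press.
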